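\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Continuous multiplication]{Quasitopological homotopy groups of Peano continua with continuous multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 55Q52, 54H11; Secondary 54B15, 22D05}

\begin{abstract}
With the quotient topology, the fundamental group of a Peano continuum is a topological group if and only if it is first countable or compactly generated. The locally compact groups which occur are exactly the second countable, totally disconnected, compactly presented ones. With $\sigma$-compactness in place of compact generation, the criterion holds for $\pi_Q$ of every connected $LC^{Q-1}$ Polish space.
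\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a space with base point $p$ and let $Q\geq 1$. Throughout, $\pi_Q(X,p)$ carries the quotient topology of the map $\Pi_Q:M_Q(X,p)\rightarrow\pi_Q(X,p)$ which sends a based map of the $Q$-sphere to its homotopy class. Translations and inversion are then continuous, but multiplication need not be.

Fabel \cite{F2} records the open problem of deciding when $\pi_Q(X,p)$ is a topological group, and asks in particular whether compact generation is enough. We give a necessary and sufficient condition for fundamental groups of Peano continua, and more generally for $\pi_Q$ of Polish spaces which are locally connected in dimensions below $Q$.

The known examples point in both directions. The group $\pi_1(X,p)$ is discrete if $X$ is locally path connected and semilocally simply connected \cite{CM}. For $Q\geq 2$, the group $\pi_Q$ of the $Q$-dimensional Hawaiian earring is a topological group \cite{GHMM}. Multiplication is discontinuous for the ordinary Hawaiian earring \cite{F1} and for certain suspensions \cite{Br}. For every $Q$, Fabel \cite{F2} constructs a continuum, not locally connected, whose group $\pi_Q$ is countable and compactly generated and has discontinuous multiplication.

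Two general results are close to ours. Brazas and Fabel \cite{BF} prove that the fundamental group of a metric space is a topological group if it is Hausdorff and is a $k_\omega$-space, that is, the inductive limit of a sequence of compact subspaces. Banakh and Zdomskyy \cite{BZ} prove that a nonmetrizable Hausdorff sequential topological group of countable cs$^*$-character has an open $k_\omega$-subgroup. Their theorem yields the necessity of our condition, and we include a short proof by their method. Our main task is sufficiency. We show that in the presence of local connectivity, compact generation alone forces continuity. No separation axiom and no inductive limit structure is assumed.

\begin{theorem}\label{peano}
Suppose $X$ is a Peano continuum. Then $\pi_1(X,p)$ is a topological group if and only if it is first countable or compactly generated. Moreover the following are equivalent.
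\begin{enumerate}
\item $\pi_1(X,p)$ is compactly generated.
\item $\pi_1(X,p)$ is compactly presented.
\item Each $x\in X$ has an open neighborhood $U$ such that the image of $\pi_1(U,x)$ lies in a compact subset of $\pi_1(X,x)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main}
Suppose $Q\geq 1$ and $X$ is a connected $LC^{Q-1}$ Polish space. The following are equivalent.
\begin{enumerate}
\item $\pi_Q(X,p)$ is a topological group.
\item $\Pi_Q\times\Pi_Q$ is a quotient map.
\item $\pi_Q(X,p)$ is first countable or $\sigma$-compact.
\end{enumerate}
The group is $\sigma$-compact if and only if each $x\in X$ has an open neighborhood $U$ such that the image of $\pi_Q(U,x)$ lies in a compact subset of $\pi_Q(X,x)$. Both alternatives in (3) hold if and only if the identity has a compact neighborhood.
\end{theorem}

If $\pi_Q(X,p)$ is abelian, and thus whenever $Q\geq 2$, Theorem \ref{abelian} also translates first countability into a condition on $X$: the small spheres along a single path must account for all small spheres. We do not obtain such a translation for nonabelian fundamental groups.

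Where the two alternatives meet, we determine which groups occur. Shelah \cite{Sh} (see also \cite{Pa}) proved that a countable fundamental group of a Peano continuum is finitely generated, and it is in fact finitely presented \cite{CC},\cite{DV}. Thus the countable groups which occur are those of finite $2$-complexes. The next theorem is the counterpart for locally compact groups.

\begin{theorem}\label{lc}
A locally compact Hausdorff topological group is topologically isomorphic to the fundamental group of a Peano continuum if and only if it is second countable, totally disconnected and compactly presented. The continuum can be chosen of dimension at most $2$.
\end{theorem}

For example every metrizable profinite group occurs. So do the groups $SL_n(\mathbb{Q}_\ell)$ for $\ell$ prime, and the automorphism group of a locally finite regular tree (see \cite[Chapter 8]{CH}). The groups $\mathbb{Q}_\ell$, $\mathbb{R}$ and $S^1$ do not occur.

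\subsection{Definitions}

Compact sets are not required to be Hausdorff. A group with a topology is \textbf{compactly generated} if it is generated, as an abstract group, by a compact set $S$. It is \textbf{compactly presented} if $S$ and $n$ can be chosen so that the relations of length at most $n$ among the elements of $S$ define the group.

A \textbf{Polish space} is a separable completely metrizable space. A \textbf{Peano continuum} is a compact, connected, locally path connected metric space. The space $X$ is $\mathbf{LC^{Q-1}}$ if each neighborhood $U$ of each point contains a neighborhood $V$ of that point such that every map $S^j\rightarrow V$ with $0\leq j\leq Q-1$ is inessential in $U$. Thus $LC^0$ means locally path connected.

Unless another space is being constructed, $X$ is a connected $LC^{Q-1}$ Polish space with a fixed complete metric. We regard $M=M_Q(X,p)$ as the space of maps $([0,1]^Q,\partial[0,1]^Q)\rightarrow(X,p)$ with the uniform metric. This space is Polish, and concatenation $(f,f')\mapsto ff'$ and reversal $f\mapsto\bar f$ are continuous. Write $G=\pi_Q(X,p)$ and $\Pi=\Pi_Q$. Change of base point along a path is induced by a continuous map of function spaces, and hence is a homeomorphism of homotopy groups.

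Let $E$ be the closure of the identity $e$ in $G$. In any quasitopological group this is a normal subgroup, and every open set is a union of its cosets \cite[Section 3.1]{BF}. Let $\Gamma=G/E$ and let $q:M\rightarrow\Gamma$ be the resulting quotient map. Then $\Gamma$ is a $T_1$ quasitopological group, and the topology of $G$ is pulled back from $\Gamma$. Hence a subset of $G$ is compact exactly when its image in $\Gamma$ is compact. Likewise $G$ is a topological group, first countable, or $\sigma$-compact exactly when $\Gamma$ is.

For sets $N_k$ we write $N_k\rightarrow e$ if each neighborhood of $e$ contains $N_k$ for all large $k$. A set $N$ is a \textbf{sequential neighborhood} of $e$ if every sequence converging to $e$ is eventually in $N$.

Suppose $\lambda$ is a path from $p$ to $x$ and $U$ is an open neighborhood of $x$. The \textbf{local subgroup} $H(\lambda,U)\subset G$ is the image of $\pi_Q(U,x)$, transported to $p$ along $\lambda$. We use the same symbol for its image in $\Gamma$. It is unchanged if $\lambda$ is prolonged by a path in $U$. If $U$ is the open ball of radius $\varepsilon$ about $x$ we write $H(\lambda,\varepsilon)$. Maps into small balls about $x$ are close to the constant map, so
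\begin{equation}\label{small}
H(\lambda,1/k)\rightarrow e .
\end{equation}
Call $X$ \textbf{semilocally bounded} if each $x\in X$ has an open neighborhood $U$ such that the image of $\pi_Q(U,x)$ lies in a compact subset of $\pi_Q(X,x)$.

\subsection{Basic properties of $\pi_Q(X,p)$}

The first lemma elaborates \cite[Lemmas 1 and 2]{F2}.

\begin{lemma}\label{seq}
The space $\Gamma$ is sequential and all its subspaces are Lindel\"of. Moreover the following hold.
\begin{enumerate}
\item[(a)] If $g_n\rightarrow g$ in $\Gamma$, there are $n_1<n_2<\cdots$ and $f_k\rightarrow f$ in $M$ with $q(f_k)=g_{n_k}$ and $q(f)=g$.
\item[(b)] If $g_n\rightarrow g$ and $h_n\rightarrow h$ then $g_nh_n\rightarrow gh$. Limits of sequences are unique.
\item[(c)] Compact subsets of $\Gamma$ are closed. A subset is compact if and only if it is sequentially compact. If $C$ and $C'$ are compact then so is $CC'$.
\item[(d)] If $C\subset\Gamma$ is compact, every open cover of $q^{-1}(C)$ has finitely many members whose images cover $C$.
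\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence holds for every quotient of a separable metric space.

(a) The relation $q(f)=q(f')$ is closed in $M\times M$, since it is the preimage of $q^{-1}(e)$ under $(f,f')\mapsto f\bar{f'}$. Hence $q(Z)$ is closed whenever $Z\subset M$ is compact. We may assume $g_n\neq g$ for all $n$. Then $S=\{g_1,g_2,\dots\}$ is not closed, so there is a sequence $f_k\rightarrow f$ with $q(f_k)\in S$ and $q(f)\notin S$. Points of $\Gamma$ are closed, so $q(f_k)$ takes no value infinitely often. After passing to a subsequence we have $q(f_k)=g_{n_k}$ with $n_k$ increasing. The closed set $q(\{f,f_1,f_2,\dots\})$ must contain $g$, and thus $g=q(f)$.

(b) By (a) and continuity of concatenation, each subsequence of $g_nh_n$ has a further subsequence converging to $gh$. Thus $g_nh_n\rightarrow gh$. If $g_n$ converges to both $g$ and $g'$, the constant sequence $g_n^{-1}g_n$ converges to $g^{-1}g'$, and so $g=g'$.

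(c) Since $\Gamma$ is sequential with unique limits, a convergent sequence together with its limit is a closed set. So is the set of terms of a sequence with no convergent subsequence. Let $g_n$ be a sequence in a compact set $C$. If it converges to a point outside $C$, or has no convergent subsequence, then the tails $\{g_n:n\geq m\}$ are closed in $C$ and have empty intersection, which is impossible. Hence $C$ is closed and sequentially compact. Conversely a sequentially compact Lindel\"of space is compact. The last assertion now follows from (b).

(d) Pass to a countable subcover $W_1,W_2,\dots$. If the assertion fails, choose $g_n\in C\setminus q(W_1\cup\dots\cup W_n)$. By (c) and (a) a subsequence has representatives converging to a point of some $W_i$. This contradicts the choice of $g_n$.
\end{proof}

\begin{lemma}\label{metr}
Suppose $H$ is a closed subgroup of $\Gamma$, and $N_1,N_2,\dots$ are sequential neighborhoods of $e$ in $H$ with $N_k\rightarrow e$. Then $H$ is a metrizable topological group.
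\end{lemma}

\begin{proof}
We may assume the sets $N_k$ decrease. For each $j$ there is $i$ with $N_iN_i\subset N_j$. Otherwise we could choose $x_i,y_i\in N_i$ with $x_iy_i\notin N_j$, although $x_iy_i\rightarrow e$ by Lemma \ref{seq}(b).

Fix $k$ and let $O$ be the set of $h\in H$ such that $hN_j\subset N_k$ for some $j$. Then $e\in O\subset N_k$. If $hN_j\subset N_k$ and $N_iN_i\subset N_j$, then $hN_i\subset O$. Thus $O$ is sequentially open, and hence open in the sequential space $H$. Therefore $H$ is first countable. Multiplication on $H$ is continuous by Lemma \ref{seq}(b), and the Birkhoff--Kakutani theorem shows $H$ is metrizable.
\end{proof}

Local connectivity enters through the next lemma. It is a form of the usual argument with Spanier groups \cite{BF},\cite{AB}. What matters here is that one finite product of local subgroups serves for a whole neighborhood of $f$.

\begin{lemma}\label{local}
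Suppose $f\in M$. For $s\in[0,1]^Q$ let $\lambda_s$ be the path $t\mapsto f(ts)$, and let $U_s$ be any open neighborhood of $f(s)$. Then there are points $s_1,\dots,s_N$ and an open neighborhood $W$ of $f$ such that
\[
\Pi(W)\subset H(\lambda_{s_1},U_{s_1})\cdots H(\lambda_{s_N},U_{s_N})\,\Pi(f).
\]
In particular a subgroup $A\subset G$ is open if and only if for each path $\lambda$ from $p$ there is $\delta>0$ with $H(\lambda,\delta)\subset A$.
\end{lemma}

\begin{proof}
Choose convex relatively open neighborhoods $O_s$ of $s$ with $f(O_s)\subset U_s$. Subdivide $[0,1]^Q$ into congruent cubes $c_1,\dots,c_N$ so small that each $c_i$ lies in some $O_{s_i}$. If $Q=1$, number them from left to right. Choose $\varepsilon>0$ so that the $\varepsilon$-neighborhood of $f(c_i)$ lies in $U_{s_i}$ for each $i$. Let $P$ be the $(Q-1)$-skeleton of the subdivision.

There is an open neighborhood $W$ of $f$, contained in the $\varepsilon$-ball about $f$, such that for $g\in W$ the map $g|P$ is homotopic to $f|P$ rel $\partial[0,1]^Q$ through maps within $\varepsilon$ of $f|P$. This is the standard consequence of the $LC^{Q-1}$ property. One triangulates $P$ finely and extends the homotopy over the cells $\sigma\times[0,1]$ by induction on dimension. The boundary of each such cell is a sphere of dimension at most $Q-1$, and sufficiently small spheres of these dimensions near the compact set $f(P)$ have uniformly small fillings.

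Extend this homotopy over each $c_i$, starting from $g|c_i$ and taking values in $U_{s_i}$. Then $g$ is homotopic to a map $g'$ with $g'|P=f|P$ and $g'(c_i)\subset U_{s_i}$. Let $f_i$ agree with $f$ on $c_1,\dots,c_{i-1}$ and with $g'$ on the other cubes. Thus $f_1=g'$ and $f_{N+1}=f$.

The maps $f_i$ and $f_{i+1}$ differ only inside $c_i$. Hence $\Pi(f_i)=h_i\Pi(f_{i+1})$, where $h_i$ is the sphere in $U_{s_i}$ formed by $g'|c_i$ and $f|c_i$, transported to $p$ along $f\circ\eta$. Here $\eta$ is the segment from $0$ to the left end of $c_i$ if $Q=1$, and is an edge path in $P$ from $0$ to a vertex of $c_i$ if $Q\geq 2$. In the cube, $\eta$ is homotopic to the segment from $0$ to $s_i$ followed by a segment in $O_{s_i}$. Thus $h_i\in H(\lambda_{s_i},U_{s_i})$, and $\Pi(g)=h_1\cdots h_N\Pi(f)$.

If $A$ satisfies the condition in the last sentence of the lemma, we can choose each $U_s$ with $H(\lambda_s,U_s)\subset A$. Then $\Pi(W)\subset A\,\Pi(f)$, so $\Pi^{-1}(A)$ is open. The converse follows from (\ref{small}).
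\end{proof}

\section{Main result}

The plan for sufficiency is as follows. If $\Gamma$ is $\sigma$-compact, infinite concatenation shows that small local subgroups have compact closures. We prove that these closures are metrizable. Lemma \ref{local} then exhibits $\Gamma$ as an inductive limit of metric compacta, and in such a group sequential continuity of multiplication implies continuity.

\subsection{Compact subgroups}

A compact sequential space with unique limits need not be Hausdorff, as the one point compactification of the rationals shows. To exclude such behavior for subgroups we apply Baire category in a minimal ideal of a semigroup of ultrafilters. Krupi\'nski, Pillay and Rzepecki \cite{KPR} use minimal ideals and Baire category in a related way to study equivalence relations in model theory.

\begin{lemma}\label{cpt}
Every compact subgroup $H$ of $\Gamma$ is a metrizable topological group.
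\end{lemma}

\begin{proof}
Let $\beta H$ be the compact Hausdorff space of ultrafilters on the set $H$. It contains $H$, with the discrete topology, as a dense subset. It is a semigroup under the rule
\[
A\in uv\iff\{h\in H:h^{-1}A\in v\}\in u .
\]
We use the following standard facts \cite[Chapters 1, 2 and 4]{HS}. The map $u\mapsto uv$ is continuous for each $v\in\beta H$, and $v\mapsto hv$ is continuous for each $h\in H$. There is a minimal left ideal $J$, and it is compact. If $v\in J$ is idempotent then $xv=x$ for all $x\in J$, and $vJ$ is a group with identity $v$. These groups cover $J$.

It follows that left multiplication by $h\in H$ is a homeomorphism of $J$. So is right multiplication by $y\in J$, whose inverse is right multiplication by the inverse of $y$ in its group $vJ$. Below, ``almost all'' means all outside a meager subset of $J$.

\emph{Step 1: a homomorphism $r:\beta H\rightarrow H$.} The set $P=q^{-1}(H)$ is closed in $M$ and hence Polish. Say $f\in P$ \textbf{represents} $u\in\beta H$ if $q(B)\in u$ for every neighborhood $B$ of $f$ in $P$. Every $u$ has a representative, for otherwise Lemma \ref{seq}(d) would cover $H$ by finitely many sets not belonging to $u$.

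Suppose $f$ and $f'$ both represent $u$, and let $B_n$ and $B_n'$ be the balls of radius $1/n$ about them. Points chosen from $q(B_n)\cap q(B_n')$ converge to both $q(f)$ and $q(f')$. Thus $r(u)=q(f)$ is well defined. If $f$ represents $u$ and $f'$ represents $v$, then $ff'$ represents $uv$, because $AA'\in uv$ whenever $A\in u$ and $A'\in v$. Hence
\[
r(uv)=r(u)r(v),\qquad r(h)=h\quad\text{for }h\in H.
\]

\emph{Step 2: the Baire property.} For $B$ open in $P$, let $R(B)$ be the set of $u\in J$ having a representative in $B$. Choose open sets $B_\sigma$, indexed by finite sequences of natural numbers, such that $B_\emptyset=B$, $B_\sigma=\bigcup_iB_{\sigma i}$, $\overline{B_{\sigma i}}\subset B_\sigma$, and $B_\sigma$ has diameter at most $1/n$ when $\sigma$ has length $n\geq 1$. Completeness of $P$ gives
\[
R(B)=\bigcup_{\xi\in\mathbb{N}^{\mathbb{N}}}\ \bigcap_n\ \{u\in J:q(B_{\xi|n})\in u\}.
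\]
The sets in braces are clopen. In any topological space the Souslin operation preserves the Baire property \cite[29.14]{Ke}, so $R(B)$ has the Baire property in $J$.

Now $J=R(P)$ is not meager in itself and $P$ is Lindel\"of. Hence there is $f_0\in P$ such that $R(B)$ is nonmeager for every open neighborhood $B$ of $f_0$. Fix such a $B$ and put
\[
N=q(B),\qquad T=NN^{-1}N^{-1}N .
\]
There is a nonempty open set $O\subset J$ such that $r(z)\in N$ for almost all $z\in O$.

\emph{Step 3: each $y\in J$ has an open neighborhood in which $r(z)\in T\,r(y)$ for almost all $z$.} Choose $x\in O$ with $r(x)\in N$, and idempotents $u,v\in J$ with $ux=x$ and $vy=y$. The open set $O_1=\{z\in J:zx\in O\}$ contains $u$. For almost all $z\in O_1$ we have $r(z)r(x)\in N$, and so $r(z)\in NN^{-1}$.

We have $xu=xv=x\in O$, and $H$ is dense in $\beta H$. Hence there is $h\in H$ with $hu\in O$ and $hv\in O$. Thus $O_2=h^{-1}O$ contains $u$ and $v$, and $r(z)\in h^{-1}N$ for almost all $z\in O_2$. Since $O_1\cap O_2$ is nonempty and open, $h^{-1}N$ meets $NN^{-1}$. Therefore $h^{-1}N\subset T$, and $O_2y$ is the required neighborhood of $vy=y$.

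\emph{Step 4: $T^{-1}T$ is a sequential neighborhood of $e$ in $H$.} Suppose instead that $h_n\rightarrow e$ in $H$ and $h_n\notin T^{-1}T$ for all $n$. By Lemma \ref{seq}(a) we may assume $h_n=q(f_n)$, where $f_n\rightarrow f$ and $q(f)=e$. Let $w$ be a cluster point of the sequence $h_n$ in $\beta H$. Then $f$ represents $w$, so $r(w)=e$.

Fix $y\in J$. By Step 3 the point $wy$ has an open neighborhood $O'$ in which $r(z)\in T\,r(y)$ for almost all $z$. Some $h_ny$ lies in $O'$. By Step 3 again, $r(z)\in T\,h_n\,r(y)$ for almost all $z$ near $h_ny$. Hence $T$ meets $Th_n$, and $h_n\in T^{-1}T$, a contradiction.

Finally let $B$ run through the balls of radius $1/k$ about $f_0$. The set $T^{-1}T$ is the image of $B^8$ under a fixed continuous map $P^8\rightarrow H$, built from concatenation, reversal and $q$. This map sends $(f_0,\dots,f_0)$ to $e$. Thus the sets $T^{-1}T$ converge to $e$ as $k\rightarrow\infty$, and Lemma \ref{metr} applies.
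\end{proof}

\subsection{Continuity of multiplication}

The next proof uses infinite concatenations of small maps, as do the proofs of Shelah's theorem \cite{Sh},\cite{Pa}.

\begin{lemma}\label{sigma}
If $\Gamma$ is $\sigma$-compact then $X$ is semilocally bounded.
\end{lemma}

\begin{proof}
By change of base point it suffices to check the condition at $p$. Let $H_n\subset\Gamma$ be the local subgroup of the constant path and the ball of radius $1/n$. Write $\Gamma=\bigcup_jC_j$ with $C_j$ compact, and suppose no $H_n$ lies in a compact set.

Put $g_0=e$ and $n_1=1$. Given $g_{j-1}$ and $n_j$, choose $h_j\in H_{n_j}$ such that $g_j=g_{j-1}h_j\notin C_j$. Since $C_j$ is closed, (\ref{small}) provides $n_{j+1}>n_j$ such that $g_jH_{n_{j+1}}$ misses $C_j$. Represent $h_j$ by a map $f_j$ into the ball of radius $1/n_j$ about $p$. The infinite concatenation $f=f_1f_2f_3\cdots$ is continuous, and $q(f)\in g_jH_{n_{j+1}}$ for every $j$. Thus $q(f)$ lies in no $C_j$, a contradiction.
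\end{proof}

\begin{lemma}\label{komega}
If $X$ is semilocally bounded, then $\Gamma$ is the inductive limit of compact metrizable subspaces $C_1\subset C_2\subset\cdots$, and each compact subset of $\Gamma$ lies in some $C_n$. Moreover $\Gamma\times\Gamma$ is sequential.
\end{lemma}

\begin{proof}
In a quasitopological group the closure of a subgroup is a subgroup. Hence by Lemma \ref{local} each $f\in M$ has an open neighborhood $W$ with
\[
q(W)\subset K_1\cdots K_N\,q(f),
\]
where $K_1,\dots,K_N$ are compact subgroups of $\Gamma$. By Lemmas \ref{cpt} and \ref{seq}(b), the right side is a continuous image of the compact metrizable space $K_1\times\dots\times K_N$.

Cover $M$ by countably many such sets $W_1,W_2,\dots$, and let $C_n$ be the union of the right sides belonging to $W_1,\dots,W_n$. Then $C_n$ is a continuous image of a compact metrizable space, under a map which is closed by Lemma \ref{seq}(c). Hence $C_n$ is compact and metrizable.

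Suppose $A\cap C_n$ is closed in $C_n$ for every $n$. Then $q^{-1}(A)\cap W_n$ is closed in $W_n$ for every $n$, so $A$ is closed. Thus $\Gamma$ is the inductive limit of the $C_n$. By Lemma \ref{seq}(d) each compact set lies in some $C_n$. By the product theorem for $k_\omega$-spaces \cite{FT}, $\Gamma\times\Gamma$ is the inductive limit of the metrizable spaces $C_n\times C_n$, and hence is sequential.
\end{proof}

The next lemma follows the method of \cite{BZ}. As in \cite{F1} and \cite{F2}, the obstruction to continuity is a doubly indexed closed set of products.

\begin{lemma}\label{fan}
If $\Gamma$ is a topological group which is not first countable, then $X$ is semilocally bounded.
\end{lemma}

\begin{proof}
Fix a countable base for $M$. There are only countably many finite unions of images of basic sets. By Lemma \ref{metr}, some open neighborhood $U$ of $e$ contains no such union which is a sequential neighborhood of $e$. List the basic sets contained in $q^{-1}(U)$ as $B_1,B_2,\dots$, and let $N_k=q(B_1\cup\dots\cup B_k)$.

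Since $\Gamma$ is regular and $\Gamma\setminus\{e\}$ is Lindel\"of, there are closed neighborhoods $V_1\supset V_2\supset\cdots$ of $e$ with intersection $\{e\}$. For each $k$ choose points $y_{k,m}\in V_k\setminus N_k$ converging to $e$ as $m\rightarrow\infty$.

Suppose $X$ is not semilocally bounded. Then there is a path $\lambda$ such that none of the sets $F_k=\overline{H(\lambda,1/k)}$ is compact. By (\ref{small}) and regularity, $F_k\rightarrow e$. For each $k$ choose a sequence $a_{k,1},a_{k,2},\dots$ in $F_k$ with no convergent subsequence. After discarding finitely many $m$ for each $k$, the set
\[
A=\{a_{k,m}\,y_{k,m}:k,m\geq 1\}
\]
does not contain $e$. By continuity of multiplication $e\in\overline A$. We obtain a contradiction by showing that $A$ is closed under convergent sequences.

Consider a convergent sequence in $A$, with indices $(k_j,m_j)$. If some pair occurs infinitely often, the limit is in $A$. Otherwise, after passing to a subsequence, either $k_j$ is constant and $m_j$ is increasing, or $k_j\rightarrow\infty$.

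In the first case $y_{k_j,m_j}\rightarrow e$. Thus $a_{k_j,m_j}$ converges, which is impossible. In the second case $a_{k_j,m_j}\rightarrow e$, so $y_{k_j,m_j}$ converges. Its limit lies in every $V_k$ and hence equals $e$. By Lemma \ref{seq}(a) a subsequence has representatives converging to a point of some $B_i$. Thus $y_{k_j,m_j}\in N_i\subset N_{k_j}$ for some large $j$, which is also impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{sigma} and \ref{komega}, $G$ is $\sigma$-compact if and only if $X$ is semilocally bounded. Thus (1) implies (3) by Lemma \ref{fan}.

Assume (3). In either case $\Gamma\times\Gamma$ is sequential. By Lemma \ref{seq}(a), a subset of $\Gamma\times\Gamma$ with closed preimage in $M\times M$ is closed under convergent sequences. Hence $q\times q$ is a quotient map. A subset of $G\times G$ with open preimage in $M\times M$ has open slices, so it is a union of cosets of $E\times E$. It follows that $\Pi\times\Pi$ is a quotient map, and (2) holds.

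The composition of $\Pi\times\Pi$ with multiplication is the continuous map $(f,f')\mapsto\Pi(ff')$. Thus (2) implies (1).

Suppose $\Gamma$ is both first countable and $\sigma$-compact, and take $C_n$ as in Lemma \ref{komega}. If no $C_n$ is a neighborhood of $e$, there are points $g_n\notin C_n$ with $g_n\rightarrow e$. Then the compact set $\{e,g_1,g_2,\dots\}$ lies in no $C_n$, a contradiction. Conversely suppose $e$ has a compact neighborhood. Then the Lindel\"of space $\Gamma$ is $\sigma$-compact. The neighborhood lies in some metrizable $C_n$, so $\Gamma$ is first countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{peano}]
Clearly (2) implies (1). By Lemma \ref{seq}(c), (1) implies that $G$ is $\sigma$-compact, which is equivalent to (3). In view of Theorem \ref{main} it remains to show that (3) implies (2).

By (3), $X$ is covered by path connected open sets whose local subgroups lie in compact sets. Choose $\delta>0$ so that every ball of radius $3\delta$ lies in one of these sets. Call a path \textbf{short} if its image has diameter less than $\delta$.

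Cover $X$ by path connected open sets $V_1,\dots,V_m$ of diameter less than $\delta$, and choose paths $\tau_i$ from $p$ to points $x_i\in V_i$. For each $y\in X$ choose an index $i$ with $y\in V_i$ and a path $\sigma_y$ in $V_i$ from $x_i$ to $y$, and put $\lambda_y=\tau_i\sigma_y$. Arrange that $\lambda_p$ is constant. For a short path $\gamma$ from $y$ to $z$ define
\[
c(\gamma)=[\lambda_y\,\gamma\,\bar\lambda_z]\in G,
\]
and let $S_0$ be the set of these elements. If $i$ and $j$ are the indices chosen for $y$ and $z$, then $\sigma_y\gamma\bar\sigma_z$ runs from $x_i$ to $x_j$ within the ball of radius $3\delta$ about $x_i$. For fixed $i$ and $j$ the elements $c(\gamma)$ therefore lie in one coset of $H(\tau_i,3\delta)$. Hence the image of $S_0$ lies in a compact set $C\subset\Gamma$.

Let $W_n\subset M$ be the set of loops which can be cut into $n$ short paths. These sets are open and increasing, and they cover $M$. Using Lemma \ref{seq}(d), choose $n\geq 3$ so large that $C\subset q(W_n)$ and $S_0\subset\Pi(W_n)$. Let
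\[
S=\Pi(W_n\cap q^{-1}(C)).
\]
Then $S_0\subset S$, and $S$ is compact since its image in $\Gamma$ is $C$.

Let $\widetilde G$ be the group with generators $\tilde s$ for $s\in S$, and with all relations of length at most $n+1$ which hold in $G$. For a loop $\alpha$ cut into short paths $\gamma_1,\dots,\gamma_k$ put
\[
\psi(\alpha)=\widetilde{c(\gamma_1)}\cdots\widetilde{c(\gamma_k)}\in\widetilde G .
\]
Relations of length $3$ show this is independent of the subdivision. Any homotopy can be divided into squares with images of diameter less than $\delta$, so relations of length at most $4$ show $\psi(\alpha)$ depends only on $[\alpha]$. Thus $\psi:G\rightarrow\widetilde G$ is a homomorphism, and its composition with the natural map $\widetilde G\rightarrow G$ is the identity. Since $S\subset\Pi(W_n)$, relations of length $n+1$ give $\psi(s)=\tilde s$ for $s\in S$. Hence $\psi$ is onto and $\widetilde G\rightarrow G$ is an isomorphism.
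\end{proof}

\subsection{The two alternatives}

Suppose $G$ is abelian. For a path $\omega$ from $p$ let $\omega_t$ be its restriction to $[0,t]$. Let $A(\omega,\varepsilon)$ be the subgroup of $G$ generated by $E$ and the groups $H(\omega_t,\varepsilon)$ for $t\in[0,1]$.

\begin{theorem}\label{abelian}
Suppose $X$ is a connected $LC^{Q-1}$ Polish space and $G=\pi_Q(X,p)$ is abelian. Then $G$ is first countable if and only if there is a path $\omega$ from $p$ with the following property: for each path $\lambda$ from $p$ and each $\varepsilon>0$ there is $\delta>0$ such that $H(\lambda,\delta)\subset A(\omega,\varepsilon)$. In this case $G/E$ is a Polish group whose open subgroups form a base at the identity.
\end{theorem}

\begin{proof}
We write the group operation additively. Given $\omega$, let $A_n$ be the image of $A(\omega,1/n)$ in $\Gamma$. By Lemma \ref{local} the stated property means that every $A_n$ is open.

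First let $\omega$ be arbitrary. Let $\kappa$ be the Cantor function, and define $u:[0,1]^Q\rightarrow[0,1]$ by $u(s)=\kappa(2\operatorname{dist}(s,\partial[0,1]^Q))$. The map $f_\omega=\omega\circ u$ is inessential. For each dyadic rational $t\in(0,1)$ choose infinitely many disjoint closed $Q$-cubes in $u^{-1}(t)$. On such a cube $f_\omega$ is constant, and we may replace it by any sphere based at $\omega(t)$. Finitely many replacements of this kind add to the homotopy class the sum of the inserted spheres, each transported along the corresponding path $\omega_t$.

For any $t$ we have $H(\omega_t,\varepsilon)\subset H(\omega_{t'},2\varepsilon)$ for dyadic $t'$ close to $t$. Thus each element of $A_n$ is represented by a map within $2/n$ of $f_\omega$, obtained by finitely many replacements, and any given finite collection of cubes can be left untouched. Hence $A_n\rightarrow e$. By using different cubes for different terms we also obtain the following.
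\begin{itemize}
\item[($*$)] If $a_n\in A_n$ for $n\geq m$, the partial sums of $\sum_{n\geq m}a_n$ have uniformly convergent representatives, whose limit is within $2/m$ of $f_\omega$.
\end{itemize}
In particular, if the subgroups $A_n$ are open then they form a countable base at $e$. In that case every Cauchy sequence has a subsequence whose $n$th difference lies in $A_n$. So $\Gamma$ is complete by ($*$), and being separable it is Polish.

Conversely suppose $\Gamma$ is first countable, and hence a topological group. There is $f\in M$ such that every neighborhood of $f$ has somewhere dense image. Otherwise $M$ is covered by open sets $W_1,W_2,\dots$ with nowhere dense images, and a sequence $g_n\rightarrow e$ with $g_n\notin q(W_1\cup\dots\cup W_n)$ contradicts Lemma \ref{seq}(a).

Let $\omega=f\circ\eta$, where $\eta$ is a path from $0$ which fills $[0,1]^Q$. By Lemma \ref{local} some neighborhood of $f$ has image in $A_n+q(f)$. Hence the subgroups $\overline{A_n}$ are open. By regularity they form a base at $e$. By successive approximation, each element of $\overline{A_m}$ is the sum of a series as in ($*$). It therefore has a representative within $2/m$ of $f_\omega$. On the other hand, Lemma \ref{local} applied to $f_\omega$ shows that some neighborhood of $f_\omega$ has image in $A_n$. Thus $\overline{A_m}\subset A_n$ for large $m$, and $A_n$ is open.
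\end{proof}

\begin{corollary}\label{simple}
Suppose $X$ is an $LC^{Q-1}$ metric continuum and $\pi_1(X,p)$ acts trivially on $\pi_Q(X,p)$. Then $\pi_Q(X,p)$ is a first countable topological group. In particular every abelian fundamental group of a Peano continuum is a topological group.
\end{corollary}

\begin{proof}
The group $\pi_Q(X,p)$ is abelian, and $H(\lambda,\varepsilon)$ depends only on $\varepsilon$ and the endpoint of $\lambda$. Apply Theorem \ref{abelian} to a path $\omega$ which fills $X$.
\end{proof}

The $\sigma$-compact alternative is the one which survives the attachment of a circle.

\begin{corollary}\label{wedge}
Suppose $X$ is a connected $LC^{Q-1}$ Polish space. Then $\pi_Q(X\vee S^1,p)$ is a topological group if and only if $\pi_Q(X,p)$ is $\sigma$-compact.
\end{corollary}

\begin{proof}
Let $Y=X\vee S^1$. The point $p$ has a base of neighborhoods in $Y$ which deformation retract onto neighborhoods in $X$. Thus $Y$ is $LC^{Q-1}$, and $Y$ is semilocally bounded if $X$ is. Theorem \ref{main} gives one implication.

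Write $\Gamma_X$ and $\Gamma_Y$ for the two $T_1$ quotients, and suppose $\Gamma_X$ is not $\sigma$-compact. Then neither is $\Gamma_Y$, which maps onto it. We show $\Gamma_Y$ is not first countable.

Since $\Gamma_X$ is not discrete, it contains a sequence $h_m\rightarrow e$ with $h_m\neq e$. Let $t\in\pi_1(Y,p)$ be the class of the circle. For each $k$ we have $t^k\cdot h_m\rightarrow e$ in $\Gamma_Y$. If $\Gamma_Y$ is first countable, there are $m_k$ with $t^k\cdot h_{m_k}\rightarrow e$. By Lemma \ref{seq}(a) a subsequence has convergent representatives.

The infinite cyclic cover $\widetilde Y$ is a line with a copy $X_k$ of $X$ attached at each integer $k$. The elements of $M_Q(Y,p)$ which lift to $M_Q(\widetilde Y,0)$ form a clopen set, on which lifting is continuous. Lifting and then retracting $\widetilde Y$ onto $X_k$ therefore induces a continuous homomorphism $\rho_k$ from an open subgroup of $\Gamma_Y$ to $\Gamma_X$, and $\rho_k(t^k\cdot h)=h$. The lifts of our convergent representatives lie in a compact set, which misses $X_k$ for large $k$. Hence $h_{m_k}=e$ for some $k$, a contradiction.
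\end{proof}

\begin{remark}
The $Q$-dimensional Hawaiian earring $X$ is $LC^{Q-1}$, and is simply connected if $Q\geq 2$ \cite{EK}. Its group $\pi_Q(X,p)$ maps continuously onto $\mathbb{Z}^{\mathbb{N}}$ and so is not $\sigma$-compact. For $Q\geq 2$, Corollary \ref{simple} recovers the continuity proved in \cite{GHMM}, while Corollary \ref{wedge} shows multiplication is discontinuous for the Peano continuum $X\vee S^1$. For $Q=1$ we have $X\vee S^1\cong X$, and we recover the theorem of \cite{F1}.
\end{remark}

\section{Locally compact fundamental groups}

To prove Theorem \ref{lc} we imitate the presentation complex of a finitely presented group. The vertex is replaced by a continuum with profinite fundamental group, and the edges by cylinders over such continua.

We first construct these continua. For central subgroups the construction is familiar from the covering theory of compact groups \cite{BP}.

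\begin{lemma}\label{prof}
Suppose $L=\prod_{j\geq 1}SU(n_j)$ and $K$ is a closed totally disconnected subgroup of $L$. Then the coset space $K\backslash L$ is a Peano continuum. Each loop in it based at the coset $K$ has a unique lift starting at $1\in L$, and the endpoint of the lift defines a topological isomorphism $\pi_1(K\backslash L)\rightarrow K$.
\end{lemma}

\begin{proof}
The space $K\backslash L$ is a Hausdorff continuous image of the Peano continuum $L$, so it is a Peano continuum. Let $L_n$ be the product of the first $n$ factors. The image $K_n$ of the profinite group $K$ in the Lie group $L_n$ is finite, so $L_n\rightarrow K_n\backslash L_n$ is a covering map. Since $K$ is closed, the maps $K\backslash L\rightarrow K_n\backslash L_n$ separate points.

A based map of an interval or a square into $K\backslash L$ has unique based lifts to all the $L_n$. These are compatible and define a unique based lift to $L$. Since $K$ is totally disconnected, the endpoint map is a well defined homomorphism. It is bijective since $L$ is path connected and simply connected.

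The image of the endpoint in $K_n$ is a locally constant function of the loop. Hence the endpoint map is continuous. If $k_i\rightarrow 1$ in $K$, then by local path connectedness of $L$ there are paths from $1$ to $k_i$ converging to the constant path. Their projections are loops converging to the constant loop. Thus the inverse map is continuous at $1$, and by translation everywhere.
\end{proof}

The next lemma is a version of the known description of compactly presented totally disconnected groups by finite graphs of profinite groups \cite{CW}. We include the proof.

\begin{lemma}\label{pres}
Suppose $\Lambda$ is a compactly presented locally compact Hausdorff group with a compact open subgroup $K$. There are $s_1,\dots,s_m\in\Lambda$ with the following property. Let $\widehat\Lambda$ be obtained from $K$ by adjoining generators $t_1,\dots,t_m$ and the relations
\[
t_i\,k\,t_i^{-1}=k'\quad\text{whenever }k,k'\in K\text{ and }s_i\,k\,s_i^{-1}=k'.
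\]
Then the homomorphism $\phi:\widehat\Lambda\rightarrow\Lambda$ which fixes $K$ and sends $t_i$ to $s_i$ is onto, and its kernel is the normal closure of a finite set $R$.
\end{lemma}

\begin{proof}
Let $S$ be a compact generating set with defining relations of length at most $n$. Choose the $s_i$ with $S\subset\bigcup_is_iK$. Then $\phi$ is onto, and is injective on each coset of $K$. Put
\[
\Sigma=K\cup\bigcup_i\,(t_iK\cup Kt_i^{-1})\subset\widehat\Lambda .
\]
By the Baire category theorem, word length with respect to $S$ is bounded on the compact set $\phi(\Sigma)$, say by $j$. Let $l=\max(n,j+1)$ and $R=\Sigma^l\cap\ker\phi$.

Any two compact open subgroups of $\Lambda$ are commensurable. Hence each $t_i$, and so each element of $\widehat\Lambda$, conjugates $K$ to a subgroup commensurable with $K$. Every double coset $KgK$ in $\widehat\Lambda$ is therefore a finite union of left cosets. Thus $\Sigma^l$ lies in finitely many left cosets of $K$, and $R$ is finite.

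For $s\in S$ choose $\hat s\in\Sigma$ with $\phi(\hat s)=s$. Since $l\geq n$, the rule $s\mapsto\hat s$ defines a homomorphism $\chi:\Lambda\rightarrow\widehat\Lambda/\langle\langle R\rangle\rangle$, which is a right inverse of the map induced by $\phi$. Since $l\geq j+1$, the image of $\chi$ contains the image of $\Sigma$. Thus $\chi$ is onto and hence an isomorphism.
\end{proof}

To lower the dimension we use Dranishnikov's resolution \cite{Dr} (see also \cite[Chapter 4]{Ch}). This is a map $d$ from the $2$-dimensional Menger compactum onto the Hilbert cube which is $1$-soft and polyhedrally $2$-soft. Explicitly, suppose $Z$ is a metric compactum of dimension at most $1$ and $Z_0\subset Z$ is closed, or $(Z,Z_0)$ is a finite polyhedral pair of dimension at most $2$. Then for any map of $Z$ into the Hilbert cube, every lift through $d$ on $Z_0$ extends to a lift on $Z$.

\begin{lemma}\label{dim}
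If $X$ is a Peano continuum in the Hilbert cube, then $X^*=d^{-1}(X)$ is a Peano continuum, and $d_*:\pi_1(X^*)\rightarrow\pi_1(X)$ is an isomorphism and a homeomorphism.
\end{lemma}

\begin{proof}
Paths in $X$ lift with prescribed endpoints, and discs lift with prescribed boundary. Hence the compactum $X^*$ is path connected and $d_*$ is a continuous bijection.

Let $Z$ be the product of $[0,1]$ with a convergent sequence and its limit. If $y_n\rightarrow y$ in $X^*$, join $d(y)$ to $d(y_n)$ by paths in $X$ converging to the constant path. Lift the resulting map of $Z$, prescribing the endpoints $y,y_n$ and the constant limit path $y$. We obtain paths from $y$ to $y_n$ with diameters tending to $0$. Thus $X^*$ is locally path connected.

In the same way, convergent sequences of based loops in $X$ lift to convergent sequences of based loops in $X^*$. Hence the map of loop spaces is a quotient map, and $d_*^{-1}$ is continuous.
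\end{proof}

\begin{proof}[Proof of Theorem \ref{lc}]
Suppose $X$ is a Peano continuum and $G=\pi_1(X,p)$ is a locally compact Hausdorff group. By Theorems \ref{peano} and \ref{main} it is compactly presented and first countable. Being metrizable and Lindel\"of, it is second countable.

Let $V$ be a neighborhood of $e$. By the Gleason--Yamabe theorem \cite{Tao} there are an open subgroup $G'$ and a compact normal subgroup $K$ of $G'$ such that $K\subset V$ and $G'/K$ is a Lie group. Lie groups have no small subgroups. So by (\ref{small}), for each path $\lambda$ from $p$ we have $H(\lambda,\delta)\subset K$ for small $\delta$. By Lemma \ref{local}, $K$ is open. Hence $G$ is totally disconnected.

Conversely suppose $\Lambda$ is a second countable, totally disconnected, compactly presented locally compact group. By van Dantzig's theorem its compact open subgroups form a base at the identity. Fix one of them, $K$, and obtain $s_1,\dots,s_m$ and $R$ from Lemma \ref{pres}. The group $K$ embeds in a countable product of finite groups, and hence in a group $L$ as in Lemma \ref{prof}. Put
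\[
\Delta_i=\{(k',k)\in K\times K:s_iks_i^{-1}=k'\},
\]
and let $Y=K\backslash L$ and $Y_i=\Delta_i\backslash(L\times L)$. These are Peano continua, with natural base points $p$ and $y_i$ and fundamental groups $K$ and $\Delta_i$. The two projections of $L\times L$ give based maps $a_i,b_i:Y_i\rightarrow Y$, which induce the two projections $\Delta_i\rightarrow K$.

Form $X'$ from $Y$ by attaching the cylinders $Y_i\times[0,1]$, using $a_i$ at level $0$ and $b_i$ at level $1$. The open set $X'\setminus\bigcup_i(Y_i\times\{1/2\})$ deformation retracts onto $Y$, and together with the open cylinders $Y_i\times(0,1)$ it covers $X'$. Van Kampen's theorem for groupoids \cite{Bro}, applied to this cover, gives $\pi_1(X',p)\cong\widehat\Lambda$, with $t_i$ represented by $\{y_i\}\times[0,1]$.

Form $X$ from $X'$ by attaching one disc along a loop representing each element of $R$. Then $X$ is a connected Hausdorff quotient of a finite disjoint union of Peano continua, so $X$ is a Peano continuum. We obtain a group isomorphism
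\[
\phi:\pi_1(X,p)\rightarrow\Lambda .
\]
On the open subgroup $K\cong\pi_1(Y,p)$ the inverse of $\phi$ is induced by the inclusion of $Y$. Hence it is continuous there, and by translation $\phi^{-1}$ is continuous.

To see that $\phi$ is continuous, let $V\subset\Lambda$ be an open subgroup and let $\lambda$ be a path in $X$ from $p$ to a point $x$. There is an open neighborhood of $x$ which strongly deformation retracts onto a subspace $F$ containing $x$, where $F$ is $Y$, a slice $Y_i\times\{t\}$ with $0<t<1$, or (for $x$ inside a disc) the point $x$ itself.

The homomorphism $\pi_1(F,x)\rightarrow\Lambda$ determined by $\lambda$ and $\phi$ is continuous. Indeed, by Lemma \ref{prof}, up to a change of base point in $F$ and an inner automorphism of $\Lambda$ it is the inclusion of $K$, a projection of $\Delta_i$, or trivial. Small loops at $x$ deform to small loops in $F$. By (\ref{small}) applied to $F$, we get $\phi(H(\lambda,\delta))\subset V$ for small $\delta$. Thus $\phi^{-1}(V)$ is open by Lemma \ref{local}, and $\phi$ is a homeomorphism.

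Finally Lemma \ref{dim} replaces $X$ by a Peano continuum of dimension at most $2$ whose fundamental group is topologically isomorphic to $\Lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} J. K. Aceti and J. Brazas, \emph{Elements of higher homotopy groups undetectable by polyhedral approximation}, arXiv:2208.06645.

\bibitem{BZ} T. Banakh and L. Zdomskyy, \emph{The topological structure of (homogeneous) spaces and groups with countable cs$^*$-character}, Appl. Gen. Topol. 5 (2004), 25--48.

\bibitem{BP} V. Berestovskii and C. Plaut, \emph{Covering group theory for compact groups}, J. Pure Appl. Algebra 161 (2001), 255--267.

\bibitem{Br} J. Brazas, \emph{The topological fundamental group and free topological groups}, Topology Appl. 158 (2011), 779--802.

\bibitem{BF} J. Brazas and P. Fabel, \emph{On fundamental groups with the quotient topology}, J. Homotopy Relat. Struct. 10 (2015), 71--91.

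\bibitem{Bro} R. Brown, \emph{Topology and Groupoids}, BookSurge, 2006.

\bibitem{CM} J. S. Calcut and J. D. McCarthy, \emph{Discreteness and homogeneity of the topological fundamental group}, Topology Proc. 34 (2009), 339--349.

\bibitem{CC} J. W. Cannon and G. R. Conner, \emph{On the fundamental groups of one-dimensional spaces}, Topology Appl. 153 (2006), 2648--2672.

\bibitem{CW} I. Castellano and Th. Weigel, \emph{Rational discrete cohomology for totally disconnected locally compact groups}, J. Algebra 453 (2016), 101--159.

\bibitem{Ch} A. Chigogidze, \emph{Inverse Spectra}, North-Holland, 1996.

\bibitem{CH} Y. Cornulier and P. de la Harpe, \emph{Metric Geometry of Locally Compact Groups}, European Mathematical Society, 2016.

\bibitem{Dr} A. N. Dranishnikov, \emph{Universal Menger compacta and universal mappings}, Mat. Sb. 129 (1986), 121--139.

\bibitem{DV} J. Dydak and \v{Z}. Virk, \emph{An alternate proof that the fundamental group of a Peano continuum is finitely presented if the group is countable}, Glas. Mat. 46 (2011), 505--511.

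\bibitem{EK} K. Eda and K. Kawamura, \emph{Homotopy and homology groups of the $n$-dimensional Hawaiian earring}, Fund. Math. 165 (2000), 17--28.

\bibitem{F1} P. Fabel, \emph{Multiplication is discontinuous in the Hawaiian earring group (with the quotient topology)}, arXiv:0909.3086.

\bibitem{F2} P. Fabel, \emph{Compactly generated quasitopological homotopy groups with discontinuous multiplication}, arXiv:1105.6363.

\bibitem{FT} S. P. Franklin and B. V. Smith Thomas, \emph{A survey of $k_\omega$-spaces}, Topology Proc. 2 (1977), 111--124.

\bibitem{GHMM} H. Ghane, Z. Hamed, B. Mashayekhy and H. Mirebrahimi, \emph{On topological homotopy groups of $n$-Hawaiian like spaces}, Topology Proc. 36 (2010), 255--266.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech Compactification}, de Gruyter, 1998.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

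\bibitem{KPR} K. Krupi\'nski, A. Pillay and T. Rzepecki, \emph{Topological dynamics and the complexity of strong types}, Israel J. Math. 228 (2018), 863--932.

\bibitem{Pa} J. Pawlikowski, \emph{The fundamental group of a compact metric space}, Proc. Amer. Math. Soc. 126 (1998), 3083--3087.

\bibitem{Sh} S. Shelah, \emph{Can the fundamental (homotopy) group of a space be the rationals?}, Proc. Amer. Math. Soc. 103 (1988), 627--632.

\bibitem{Tao} T. Tao, \emph{Hilbert's Fifth Problem and Related Topics}, American Mathematical Society, 2014.

\end{thebibliography}

\end{document}
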